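\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amsthm, amssymb, microtype}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\mathchardef\mhyphen="2D
\newcommand{\prBPL}{\mathbf{promise\mhyphen BPL}}
\newcommand{\prL}{\mathbf{promise\mhyphen L}}
\newcommand{\prD}{\mathbf{promise\mhyphen DSPACE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{Exact Targeted Generators, Entropy, and Derandomizing Logspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoza and Umans showed that logspace can be derandomized in space $\log^{1+\alpha} n$, for every $\alpha>0$, if and only if targeted pseudorandom generators can be converted into simulation advice generators. A recent preprint of OpenAI proves $\prBPL=\prL$, which makes both statements true. We prove an equivalence with a stronger conclusion. For every reasonable space bound $S$, we show that $\prBPL\subseteq\prD(S)$ if and only if there are space-$O(S)$ targeted generators that make \emph{no error} and use nearly the least possible number of coins.

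Combined with OpenAI's theorem, this shows that every distribution that can be sampled in logspace can be sampled exactly in logspace with $(1+\delta)H+O(1)$ coins in expectation. Here $H$ is the entropy of the distribution and $\delta>0$ is any constant. It also gives targeted pseudorandom generators and simulation advice generators for $w$-state automata with seed length $(1+\delta)\log(w/\epsilon)+O(1)$ and work space $O(\log w)$, \emph{however small $\epsilon$ is}. The advice is just the seed, and the seed length is optimal up to the factor $1+\delta$.

Finally, we give evidence that our bound on the coins cannot be pushed to $\delta=0$, and we obtain ordinary pseudorandom generators against uniform sequences of automata.
\end{abstract}

\section{Introduction}

\subsection{Estimating vs.\ sampling}

A randomized logspace algorithm, run on a fixed input, is a finite automaton with polynomially many states that reads random bits. There are two things one might want to do with such an automaton. One can \emph{estimate} the probability that it ends in a given state. Or one can \emph{sample} its final state, using far fewer random bits than the automaton does.

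Hoza and Umans \cite{HU} studied several kinds of samplers. A \emph{targeted pseudorandom generator} sees the automaton and expands a short seed into an input that fools it. A \emph{simulation advice generator} expands the seed without seeing the automaton, and a logspace decoder then combines the resulting advice with the automaton to produce a final state. Their main theorem says that
\begin{equation}\label{eq:hu}
\bigcap_{\alpha>0}\mathbf{promise\mhyphen BPSPACE}(\log^{1+\alpha}n)=\bigcap_{\alpha>0}\prD(\log^{1+\alpha}n)
\end{equation}
if and only if generators of the first kind can be converted into generators of the second kind. The conversion concerns $w$-state automata and error $2^{-\log^{1+\eta}w}$. It may lose an arbitrarily small constant $\gamma$ in the exponent of each parameter, and it may use $2^{O(\log^{1+\eta+\gamma}w)}$ bits of advice.

At that time the best estimator, due to Saks and Zhou \cite{SZ}, used space $O(\log^{3/2}n)$. Hoza \cite{Hoz} later saved a factor of $\sqrt{\log\log n}$. In September 2026, a preprint of OpenAI \cite{OAI} gave an estimator with error $\epsilon$ and space $O(\log(n/\epsilon))$. This proves $\mathbf{L}=\mathbf{BPL}$ and Equation~\ref{eq:hu}. Richardson iteration \cite{AKM} then reduces the space to $O(\log n\cdot\log(2+\log_n(1/\epsilon)))$.

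An estimator yields a sampler: estimate all the probabilities, and use the seed to choose a state accordingly. This gives logspace samplers with inverse polynomial error. At the error rates of the Hoza--Umans theorem, however, the method needs more than logarithmic space. It is hard to see how a better estimator could help, since a logspace estimator with error $2^{-\log^{1+\eta}w}$ would improve Savitch's theorem (Proposition~\ref{prop:estimate}).

We show that sampling does not face this obstacle. Estimates with inverse polynomial error are enough to sample with any error, including zero, with no further cost in space and almost no wasted randomness.

\subsection{Exact generators}

We let the automaton print a label at every step, and we call the sequence of labels its \emph{trace}. The trace might reveal only the final state, or it might be a long string of large entropy. An \emph{exact generator} looks at the automaton, tosses coins, and prints an input on which the trace has precisely the right distribution.

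Knuth and Yao \cite{KY} found the best way to sample when computation is free. In their sampler, each outcome is produced by at most one coin sequence of each length $k$. We allow $2^{\delta k}$ such sequences. Our main result is that $\prBPL\subseteq\prD(S)$ if and only if such generators exist in space $O(S)$ for every constant $\delta>0$. With OpenAI's theorem, this has two consequences.
\begin{itemize}
\item \emph{A logspace sampler needs coins only to pay for the entropy of its output.} It can be replaced by a logspace sampler with the same output distribution that tosses $(1+\delta)H+O(1)$ coins in expectation, with exponential tail bounds. Every exact sampler needs at least $H$. The case of a one-bit output already contains $\mathbf{L}=\mathbf{BPL}$, since all but an arbitrarily small constant fraction of the runs then use $O(1)$ coins.
\item \emph{The identity function is a simulation advice generator with nearly optimal seed length at every error rate.} So the conversion of Hoza and Umans needs no loss $\gamma$, and its advice length drops from superpolynomial to polylogarithmic. See Figure~\ref{fig:compare}.
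\end{itemize}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Source & Seed length $s$ & Advice length & Decoder space\\
\hline
\cite{Nis} & $O(\log^{2+\eta}w)$ & $w$ & $O(\log w)$\\
\cite{HU}, assuming Equation~\ref{eq:hu} & $O(\log^{1+\eta}w)$ & $2^{O(\log^{1+\eta+\gamma}w)}$ & $O(\log^{1+\eta+\gamma}w)$\\
\cite{OAI} with \cite{AKM} & $O(\log^{1+\eta}w)$ & $w^{O(\log\log w)}$ & $O(\log w\log\log w)$\\
This paper with \cite{OAI} & $(1+\delta)\log^{1+\eta}w$ & $s$ & $O(\log w)$\\
\hline
\end{tabular}
\caption{Simulation advice generators for $w$ steps of a $w$-state automaton, with error $2^{-\log^{1+\eta}w}$. In the middle rows, the advice is padding that buys space for the decoder.}\label{fig:compare}
\end{figure}

Several other lines of work are related.
\begin{itemize}
\item Raz and Reingold \cite{RR} built targeted generators, with nonzero error, from estimates of the state probabilities.
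\item Trevisan, Vadhan, and Zuckerman \cite{TVZ} compressed logspace-samplable sources to expected length $H+O(1)$. Their algorithms run in polynomial time rather than logarithmic space.
\item Grossman and Liu \cite{GL} showed that for randomized logspace search problems, $O(\log n)$ coins can be made to determine the output with high probability. They do not aim to preserve the output distribution.
\item Draper and Saad \cite{DS} sample exactly, in small space and near the entropy rate, from distributions that are given explicitly. Our probabilities are given implicitly, and computing them exactly is $\mathbf{NL}$-hard.
\item Cheng, Huang, and Wu \cite{CHW} extend $\mathbf{L}=\mathbf{BPL}$ in another direction, to machines that may visit each random bit a constant number of times.
\end{itemize}

The equivalence is proved here in full and does not depend on \cite{OAI}. The logspace consequences use one theorem of that preprint as a black box. If the Saks--Zhou theorem is used instead, our generators and samplers run in space $O(\log^{3/2}n)$, again regardless of the error. We do not improve ordinary pseudorandom generators against arbitrary automata.

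\subsection{Proof techniques}

Place $M=\poly(n)$ tokens on the start state, and move them forward through time. At each state, we send equally many tokens along the two outgoing edges and leave the rest behind. However many we leave, the following procedure is exact: choose a random token, jump to the place where it stopped, and continue the random walk from there.

The task is to compute, in small space, a movement that leaves very few tokens behind at each place. Moving them greedily would require remembering a whole layer. Setting the token counts to estimated probabilities does not work either, because rounding errors can make a state send more tokens than it received. We instead estimate a \emph{leaky} flow, in which each state loses $4w$ tokens per step, and replace negative counts by zero. The leak absorbs every rounding error. The number of tokens left at any place before the last step is then at most $4w^2m$, where $m$ is the number of steps. This bound does not depend on $M$.

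To handle long traces, we keep separate counts for different prefixes of the trace. Only prefixes of probability at least $1/M$ receive tokens, and these can be listed by fingerprinting.

The generator repeatedly jumps, choosing each jump by the Knuth--Yao method. A jump that stops early has probability at most $4w^2m/M$, so it consumes nearly $\log M$ coins. Once the trace is known, such a jump can be described with $O(\log n)$ bits, where the constant does not depend on $M$. Taking $M$ to be a large polynomial therefore makes the wasted coins a small fraction of the total.

Some of the ingredients are borrowed. Writing a distribution as a settled part plus walks from a nonnegative residual is the invariant behind ``push'' algorithms for PageRank \cite{ACL}, and finishing such algorithms by random walks appears in \cite{FORA}. Those algorithms store the residual and update it sequentially. Richardson iteration \cite{AKM} uses the same algebra in small space, but its residual has both signs, so it cannot be sampled from. Restarting with a fresh short seed for each polynomial factor in probability is the idea behind the hitting sets of Hoza and Zuckerman \cite{HZ}. Our listing procedure follows the hash-and-vote method for finding frequent items \cite{CM}. The new steps are the construction of a nonnegative residual directly from estimates, and the count of coin sequences that it allows.

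\section{Formal statement of main result}

Logarithms have base two, $[w]=\{1,\dots,w\}$, and $U_m$ is uniform on $\{0,1\}^m$. Distances between distributions are total variation distances. We begin with the notions from \cite{HU}, for automata that read one bit at a time.

\begin{defn}
A \emph{$w$-state automaton}, where $w\ge2$, is a map $Q:[w]\times\{0,1\}\to[w]$. We write $Q^m(q;x)$ for the state reached from $q$ on input $x\in\{0,1\}^m$. A function $\mathsf{Sim}$ is an \emph{$\epsilon$-simulator} for $\mathbf{Q}_w^m$ with seed length $s$ if $\mathsf{Sim}(Q,q,U_s)$ is within distance $\epsilon$ of $Q^m(q;U_m)$ for all $w$-state $Q$ and all $q$.
\begin{itemize}
\item $\mathsf{G}$ is a \emph{targeted $\epsilon$-pseudorandom generator} against $\mathbf{Q}_w^m$ if $Q^m(q;\mathsf{G}(Q,q,x))$ is such a simulator.
\item A family $\mathsf{G}_w:\{0,1\}^s\to\{0,1\}^a$ is an \emph{$\epsilon$-simulation advice generator} for $\mathbf{Q}_w^m$ if there is one deterministic logspace \emph{decoder} $\mathsf{D}$ such that $\mathsf{D}(Q,q,\mathsf{G}_w(x))$ is such a simulator for every $w$.
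\end{itemize}
\end{defn}

The decoder may use space $O(\log w+\log a)$, so shorter advice means a weaker decoder.

\begin{defn}
An \emph{instance} is a tuple $(Q,\lambda,q,m)$, where $Q$ is a $w$-state automaton, $\lambda:[w]\to[w]$ labels the states, $q\in[w]$, and $m\ge1$ is written in unary. Its \emph{size} is $n=wm$. The \emph{trace} of $x\in\{0,1\}^t$ from a state $u$ is $(\lambda(v_1),\dots,\lambda(v_t))$, where $v_i=Q^i(u;x_1\cdots x_i)$. For $y\in[w]^t$, let $p_u(y)$ be the probability that the trace of $U_t$ from $u$ is $y$. For the empty string $\varnothing$, we have $p_u(\varnothing)=1$.
\end{defn}

Randomized algorithms read their coins once, in order, and have write-only output. A \emph{run} is a string of coins on which the algorithm halts after reading exactly that string.

\begin{defn}\label{def:exact}
An \emph{exact generator with slack $\delta$} is a randomized algorithm that, given an instance, always halts and prints some $x\in\{0,1\}^m$. Writing $Y$ for the trace of $x$ from $q$, we require that for every $y\in[w]^m$:
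\begin{enumerate}
\item[(E1)] $\Pr[Y=y]=p_q(y)$.
\item[(E2)] For every $k\ge0$, at most $2^{\delta k}$ runs of length $k$ have $Y=y$.
\end{enumerate}
\end{defn}

Call a space bound $S$ \emph{admissible} if it is nondecreasing and space constructible, $S(n)\ge\log n$, and $S(n^2)=O(S(n))$. Space classes allow constant factors. Throughout, constants in space bounds may depend on $\delta$.

\begin{thm}\label{thm:main}
For every admissible $S$, the following are equivalent.
\begin{enumerate}
\item $\prBPL\subseteq\prD(S)$.
\item For every $\delta\in(0,1/2]$, there is an exact generator with slack $\delta$ that uses space $O(S(n))$.
\item For every $\delta\in(0,1/2]$ and every function $s=s(w)$, the map that appends $2^{S(w)}$ zeros to an $s$-bit seed is an $\epsilon$-simulation advice generator for $\mathbf{Q}_w^w$, where $\epsilon=4w\cdot2^{-(1-\delta)s}$.
\end{enumerate}
\end{thm}

Equation~\ref{eq:hu} implies Condition~1 for $S(n)=\lceil\log^{1+\gamma}n\rceil$ and every rational $\gamma>0$. Condition~3 then gives the advice generators sought in \cite{HU}, with $\log a=O(\log^{1+\gamma}w)$ and no loss in the seed length, error, or number of steps. The content of Theorem~\ref{thm:main} is the implication $1\Rightarrow2$. The other two implications are short. In particular, we do not redo the bootstrapping direction of \cite{HU}, whose conclusion now follows from the next theorem.

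\begin{thm}[OpenAI \cite{OAI}, acceptance-probability approximation]\label{thm:oai}
Fix a randomized machine with polynomial worst-case running time and logarithmic space. There is a deterministic algorithm that, given $(x,1^k)$, computes the machine's acceptance probability on $x$ to within $2^{-k}$ in space $O(\log(|x|+2)+k)$.
\end{thm}

Taking $k=3$ gives Condition~1 for $S(n)=\lceil\log n\rceil$, and we obtain the following.

\begin{cor}\label{cor:main}
Fix $\delta\in(0,1/2]$.
\begin{enumerate}
\item Let $\mathsf{A}$ be a randomized logspace algorithm that always halts and prints a string. There is a randomized logspace algorithm that always halts and has the same output distribution as $\mathsf{A}$ on every input. If that distribution has Shannon entropy $H$, the number $R$ of coins tossed satisfies
\[
\E[R]\le\frac{H+4}{1-\delta},\qquad
\Pr[\text{the output is }y\text{ and }R\ge k]\le4\cdot2^{-(1-\delta)k}\quad\text{for all }y,k.
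\]
\item For all $w,m,\epsilon$, there is a targeted $\epsilon$-pseudorandom generator against $\mathbf{Q}_w^m$ with seed length
\[
s=\left\lceil\frac{\log(w/\epsilon)+2}{1-\delta}\right\rceil.
\]
One algorithm serves for all $w,m,\epsilon$. It reads its seed once and uses space $O(\log(wm))$.
\item For every $\epsilon=\epsilon(w)$ and the same $s$, the identity function on $\{0,1\}^s$ is an $\epsilon$-simulation advice generator for $\mathbf{Q}_w^w$.
\end{enumerate}
\end{cor}

\section{Estimating acceptance probabilities}

We use the usual composition of space-bounded algorithms, in which an intermediate string is recomputed whenever one of its symbols is needed. Since $S$ is admissible, a constant number of space-$O(S)$ algorithms with polynomially long outputs can be composed in space $O(S)$.

Condition~1 enters only through the following standard lemma. A \emph{program} consists of a sequence of automata on a common state set, a start state, and a set of accepting states. Its $i$th input bit is read by its $i$th automaton.

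\begin{lem}\label{lem:estimate}
Assume Condition~1. Given a program with acceptance probability $\theta$ and a positive integer $K$ in unary, one can deterministically compute an integer $j$ with $|j-K\theta|<1$ in space $O(S(N))$, where $N$ is the input length.
\end{lem}

\begin{proof}
Consider the promise problem whose input also contains $j\in\{0,\dots,K\}$, with yes instances $\theta\ge j/K$ and no instances $\theta\le(j-1)/K$. Averaging $O(K^2)$ independent trials places it in $\prBPL$. Take a deterministic algorithm for it. Impose a space limit and a clock, so that it halts in space $O(S(N))$ even when the promise fails. Output the largest $j$ that it accepts. Since $\lfloor K\theta\rfloor$ is a yes instance, $j>K\theta-1$. Since $j$ is not a no instance, $j<K\theta+1$.
\end{proof}

\section{The jump table}

In this section, we describe the distribution of the trace as a mixture of a few explicit jumps, each followed by a random walk. We write $y_{\le t}$ for the first $t$ symbols of $y$ and $y_{>t}$ for the rest.

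\begin{thm}\label{thm:jump}
Assume Condition~1. There is a deterministic algorithm that takes an instance $(Q,\lambda,q,m)$ and a positive even integer $M$ in unary, and uses space $O(S(nM))$. It prints, once each, the nonzero values of a function $\rho$. This function assigns a nonnegative integer $\rho(y,v)$ to each label string $y$ with $1\le|y|\le m$ and each $v\in[w]$. The table has length $\poly(nM)$ and the following properties.
\begin{enumerate}
\item[(J1)] For every $y\in[w]^m$,
\[
M\,p_q(y)=\sum_{t=1}^m\sum_{v\in[w]}\rho(y_{\le t},v)\,p_v(y_{>t}).
\]
\item[(J2)] If $|y|<m$, then $\rho(y,v)\le4w^2m$.
\item[(J3)] Each entry $(y,v)$ comes with a \emph{witness} $x\in\{0,1\}^{|y|}$ that leads from $q$ to $v$ with trace $y$.
\end{enumerate}
\end{thm}

Summing (J1) over $y$ shows that the weights $\rho(y,v)$ add up to $M$. Thus $\rho/M$ is a probability distribution, and (J1) says that drawing $(y,v)$ from it and then walking randomly from $v$ produces the correct distribution of traces. The identity is exact, although the table is computed from approximations.

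\subsection{Listing the likely prefixes}

There are exponentially many label strings, so we first find the ones that can matter.

\begin{lem}\label{lem:list}
Assume Condition~1. Given an instance and $M$ in unary, one can print in space $O(S(nM))$ a list of $\poly(nM)$ distinct label strings, of lengths between $1$ and $m$, that includes every such string $y$ with $p_q(y)\ge1/M$.
\end{lem}

\begin{proof}
Find a prime $\ell$ between $4Mn$ and $8Mn$, and regard the labels as distinct elements of $\mathbb{F}_\ell$. For $\alpha\in\mathbb{F}_\ell$ and $y\in[w]^t$, put $F_\alpha(y)=\sum_{i=1}^ty_i\alpha^{t-i}$.

We print one candidate for each triple $(t,\alpha,f)\in[m]\times\mathbb{F}_\ell\times\mathbb{F}_\ell$. Let $Z$ be the trace of $U_t$ from $q$. For $i\in[t]$ and $\sigma\in[w]$, define
\[
\theta(i,\sigma)=\Pr[F_\alpha(Z)=f\text{ and }Z_i=\sigma].
\]
This is the acceptance probability of a program with $2w\ell$ states, which records the state of $Q$, the current value in Horner's rule, and one flag. Apply Lemma~\ref{lem:estimate} to it with $K=4M$. The $i$th symbol of the candidate is the least $\sigma$ with the largest estimate. A second pass deletes repeated candidates.

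Now let $y\in[w]^t$ have $p_q(y)\ge1/M$. For any other $y'\in[w]^t$, fewer than $m$ values of $\alpha$ satisfy $F_\alpha(y')=F_\alpha(y)$. By averaging, some $\alpha$ has
\[
\Pr[Z\ne y\text{ and }F_\alpha(Z)=F_\alpha(y)]\le\frac m\ell\le\frac1{4M}.
\]
Take this $\alpha$ and $f=F_\alpha(y)$. For every $i$, we have $4M\theta(i,y_i)\ge4$, whereas $4M\theta(i,\sigma)\le1$ for $\sigma\ne y_i$. The first estimate therefore exceeds $3$ and the others are below $2$. So the candidate for $(t,\alpha,f)$ is $y$.
\end{proof}

\subsection{The construction}

Vectors are rows indexed by $[w]$, and inequalities between them are coordinatewise. Let $e_q$ be the indicator vector of $q$, and let $\one$ be the all-ones vector. For a label $\sigma$, define
\[
P_\sigma(u,v)=\begin{cases}\frac12\,\#\{z\in\{0,1\}:Q(u;z)=v\}&\text{if }\lambda(v)=\sigma,\\0&\text{otherwise.}\end{cases}
\]
For a label string $y$, let $P_y=P_{y_1}\cdots P_{y_{|y|}}$, with $P_\varnothing$ the identity. Then $P_y(u,v)$ is the probability that $|y|$ random steps from $u$ have trace $y$ and end at $v$. In particular, row $u$ of $P_y$ sums to $p_u(y)$, and
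\begin{equation}\label{eq:column}
0\le\one P_y\le w\one.
\end{equation}

Define the \emph{leaky flow}
\begin{equation}\label{eq:leak}
a(y)=Me_qP_y-4w\sum_{j=1}^{|y|}\one P_{y_{>j}}.
\end{equation}
Its coordinates may be negative. From the definition and Equation~\ref{eq:column},
\begin{equation}\label{eq:recurrence}
a(\varnothing)=Me_q,\qquad a(y\sigma)=a(y)P_\sigma-4w\one,\qquad a(y)\ge Me_qP_y-4w^2|y|\one.
\end{equation}

For $|y|\le m$, each coordinate of $a(y)$ is a linear combination of entries of $P_y$ and of the matrices $P_{y_{>j}}$. The absolute values of the coefficients sum to at most $K=M+4w^2m$. Each such entry is the acceptance probability of a program with $w+1$ states, which simulates $Q$ and dies on seeing a wrong label. Estimate these entries to within $1/K$ by Lemma~\ref{lem:estimate}, and substitute the estimates into Equation~\ref{eq:leak}. This defines a vector $\widetilde a(y)$ whose coordinates are within $1$ of those of $a(y)$. The estimator is deterministic, so $\widetilde a(y)$ is the same each time it is computed.

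Define the \emph{outflow} coordinatewise by
\[
h(y)=\begin{cases}
Me_q&\text{if }y=\varnothing,\\
2\max\{0,\lfloor\widetilde a(y)/2\rfloor\}&\text{if }1\le|y|<m,\\
0&\text{if }|y|=m.
\end{cases}
\]
For nonempty strings of length at most $m$, define the \emph{inflow} and the \emph{residual} by
\[
g(y\sigma)=h(y)P_\sigma,\qquad\rho(y)=g(y)-h(y).
\]
We write $\rho(y,v)$ for coordinate $v$ of $\rho(y)$, and likewise for $g$ and $h$.

\subsection{Correctness}

The coordinates of $h$ are nonnegative even integers, and $2P_\sigma$ is an integer matrix. Hence $g$ and $\rho$ are integer vectors. The rounding gives
\begin{align}
h(y)&\ge a(y)-3\cdot\one&&\text{for }0\le|y|<m,\label{eq:lower}\\
h(y)&\le\max\{0,a(y)+\one\}&&\text{for }1\le|y|\le m.\label{eq:upper}
\end{align}
The first lemma shows that the leak pays for all of the rounding.

\begin{lem}\label{lem:nonneg}
For $1\le|y|\le m$, we have $0\le h(y)\le g(y)\le Me_qP_y$.
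\end{lem}

\begin{proof}
Write $y=y'\sigma$. By Equations~\ref{eq:lower}, \ref{eq:column}, and~\ref{eq:recurrence},
\[
g(y)=h(y')P_\sigma\ge a(y')P_\sigma-3w\one=a(y)+w\one\ge a(y)+\one.
\]
Also $g(y)\ge0$, because $h(y')\ge0$. Equation~\ref{eq:upper} now gives $h(y)\le g(y)$. The last inequality follows by induction on $|y|$: from $h(y')\le Me_qP_{y'}$ we get $g(y)\le Me_qP_y$.
\end{proof}

Thus $\rho$ is nonnegative.

\begin{lem}
Properties (J1) and (J2) hold.
\end{lem}

\begin{proof}
Fix $y\in[w]^m$ and put $G_t=g(y_{\le t})P_{y_{>t}}$. Then $G_1=Me_qP_y$. For $t<m$, we have $h(y_{\le t})P_{y_{>t}}=G_{t+1}$, and so
\[
\rho(y_{\le t})P_{y_{>t}}=G_t-G_{t+1}.
\]
For $t=m$, we have $\rho(y)=G_m$. Adding these identities gives
\[
\sum_{t=1}^m\rho(y_{\le t})P_{y_{>t}}=Me_qP_y.
\]
Summing the coordinates of both sides proves (J1).

If $1\le|y|<m$, then Lemma~\ref{lem:nonneg} and Equations~\ref{eq:lower} and~\ref{eq:recurrence} give
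\[
\rho(y)\le Me_qP_y-a(y)+3\cdot\one\le\bigl(4w^2(m-1)+3\bigr)\one\le4w^2m\one.\qedhere
\]
\end{proof}

We find witnesses by following the flow backward. Suppose $g(y\sigma,v)>0$. Then $\lambda(v)=\sigma$, and there is a pair $(u,z)$ with $h(y,u)>0$ and $Q(u;z)=v$. Choose the least such pair. If $y$ is empty, then $u=q$. Otherwise $g(y,u)\ge h(y,u)>0$, and we repeat from $(y,u)$. Since $\rho\le g$, this procedure applies to every nonzero entry of $\rho$. The bits $z$ that it finds, in reverse order, form the witness required by (J3).

\subsection{Efficiency}

Given $y$ and $v$, the value $h(y,v)$ is obtained by polynomially many calls to Lemma~\ref{lem:estimate}, together with arithmetic on $O(\log(nM))$-bit numbers. The calls are made one after another. They are not nested, because we use the closed form in Equation~\ref{eq:leak}. The value $\rho(y,v)$ is obtained from $w+1$ values of $h$.

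If $\rho(y,v)>0$, then $\rho(y,v)\ge1$, so Lemma~\ref{lem:nonneg} gives $p_q(y)\ge1/M$. It therefore suffices to go through the list of Lemma~\ref{lem:list}. We refer to $y$ by its position in that list and never store it. To print bit $i$ of a witness, we run the backward procedure down to step $i$, keeping only a step number and a state. Altogether this is a composition of constant depth, which uses space $O(S(nM))$. This proves Theorem~\ref{thm:jump}.\qed

\section{Sampling from a table}

We next recall the Knuth--Yao sampler \cite{KY}, in a form that does not store its tree.

\begin{lem}\label{lem:ky}
Given read access to nonnegative integers $r_1,\dots,r_L$ with sum $2^b$, one can sample an index $i$ with probability $r_i/2^b$ in space $O(b+\log L)$, using at most $b$ coins. For each $i$ and $k$, at most one run of length $k$ returns $i$, and there is none unless $2^{b-k}\le r_i$.
\end{lem}

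\begin{proof}
Write $r_i=\sum_{k=0}^br_{i,k}2^{b-k}$ in binary, and let $L_k=\sum_ir_{i,k}$. Start with $c=0$, and perform rounds $k=0,1,\dots$ as follows. If $c<L_k$, return the $(c+1)$th index $i$ with $r_{i,k}=1$. Otherwise, read a coin $z$ and replace $c$ by $2(c-L_k)+z$.

Put $N_k=\sum_{j\ge k}L_j2^{k-j}$. Then $N_0=1$, $N_k\ge L_k$, $N_{k+1}=2(N_k-L_k)$, and $N_b=L_b$. By induction, the $k$-bit coin strings that reach round $k$ correspond bijectively to the values $c\in\{0,\dots,N_k-1\}$. Hence the procedure stops by round $b$, and exactly $r_{i,k}$ runs of length $k$ return $i$. The probability of $i$ is $\sum_kr_{i,k}2^{-k}=r_i/2^b$. Finally, $c<N_k\le2^b$ at all times, which gives the space bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Iterating the jumps}

Assume Condition~1 and fix $\delta$. Given an instance $(Q,\lambda,q,m)$, set
\[
C=\lceil1/\delta\rceil,\qquad\beta=\lceil\log(4w^2m)\rceil,\qquad b=(2C+1)\beta,\qquad M=2^b.
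\]
Note that $M=\poly(n)$. The generator keeps a current state $u$ and a number $m'$ of remaining steps, initially $q$ and $m$. While $m'>0$, it does the following.
\begin{enumerate}
\item Form the jump table for $(Q,\lambda,u,m')$ and $M$. Call an entry $(y,v)$ \emph{partial} if $|y|<m'$ and \emph{complete} if $|y|=m'$.
\item Merge complete entries that have the same $y$. Add their weights, and keep the state and witness of the first.
\item Sample an entry $(y,v)$ of the merged table by Lemma~\ref{lem:ky}, and print its witness.
\item Set $u:=v$ and $m':=m'-|y|$.
\end{enumerate}
The table is recomputed as needed, and only step~3 reads coins. So the space used is $O(S(nM))=O(S(n))$. Every entry has $|y|\ge1$, so the generator halts after at most $m$ jumps. By (J3), the trace of its output is the concatenation of the sampled strings $y$.

We prove (E1) by induction on $m'$, with $M$ fixed. Starting from $(u,m')$, the probability that the remaining trace is $y\in[w]^{m'}$ equals
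\[
\sum_{t=1}^{m'-1}\sum_v\frac{\rho(y_{\le t},v)}M\,p_v(y_{>t})+\sum_v\frac{\rho(y,v)}M.
\]
The first sum accounts for partial jumps, using the induction hypothesis. The second accounts for the merged complete entry. By (J1), the total is $p_u(y)$.

\subsection{Counting the runs}

To prove (E2), fix a trace $y$ and a length $k$. Every run consists of some partial jumps followed by one complete jump. By (J2), a partial entry has weight at most $2^\beta$. By Lemma~\ref{lem:ky}, a partial jump therefore uses between $b-\beta=2C\beta$ and $b$ coins. A run of length $k$ thus has at most
\[
J=\left\lfloor\frac k{2C\beta}\right\rfloor
\]
partial jumps.

Describe a partial jump by three numbers: how many steps it advances, the state where it lands, and how many coins it uses. There are at most $\Gamma=mw(\beta+1)$ descriptions. Since $mw\le2^{\beta-2}$ and $\beta+1\le2^\beta$, we have $\Gamma+1\le2^{2\beta}$.

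Given $y$ and $k$, the sequence of descriptions determines the run. Indeed, the descriptions of the earlier jumps determine the current pair $(u,m')$, and hence the current table. The next description, together with $y$, determines which entry is chosen. By Lemma~\ref{lem:ky}, the entry and the number of coins determine the coins themselves. For the complete jump, the entry is determined by the rest of $y$, because of the merging, and the number of coins is whatever remains of $k$.

The number of runs of length $k$ with trace $y$ is therefore at most
\[
\sum_{j=0}^J\Gamma^j\le(\Gamma+1)^J\le2^{2\beta J}\le2^{k/C}\le2^{\delta k}.
\]
This proves $1\Rightarrow2$.

\subsection{From exact generators to advice generators, and back}

The following lemma turns (E2) into bounds on randomness.

\begin{lem}\label{lem:tail}
Let $Y$ be the trace and $R$ the number of coins of an exact generator with slack $\delta\le1/2$.
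\begin{enumerate}
\item For all $y$ and all real $k\ge0$, $\Pr[Y=y\text{ and }R\ge k]\le4\cdot2^{-(1-\delta)k}$.
\item $\E[R]\le(H(Y)+4)/(1-\delta)$.
\item Suppose $Y$ takes at most $W$ values. If the coins are replaced by $U_s$ followed by zeros, the distribution of the trace changes by at most $4W\cdot2^{-(1-\delta)s}$.
\end{enumerate}
\end{lem}

\begin{proof}
A run of length $j$ has probability $2^{-j}$. So the probability in part~1 is at most
\[
\sum_{j\ge k}2^{-(1-\delta)j}\le\frac{2^{-(1-\delta)k}}{1-2^{-1/2}}\le4\cdot2^{-(1-\delta)k}.
\]
For $y$ in the support of $Y$ and $z\ge0$, it follows that
\[
\Pr\bigl[(1-\delta)R\ge\log(1/p_q(y))+2+z\bigm|Y=y\bigr]\le2^{-z}.
\]
Integrating over $z$ gives $(1-\delta)\E[R\mid Y=y]\le\log(1/p_q(y))+2+1/\ln2$. Averaging over $y$ proves part~2.

For part~3, give the two executions the same first $s$ coins. They agree unless $R>s$. Now sum part~1 over the $W$ values of $Y$.
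\end{proof}

\begin{lem}\label{lem:targeted}
Assume Condition~2 and fix $\delta\in(0,1/2]$. There is a deterministic algorithm that takes $(Q,q,1^m)$, reads a seed of any length $s$ once, and uses space $O(S(wm))$. It is a targeted $\epsilon$-pseudorandom generator against $\mathbf{Q}_w^m$ with $\epsilon=4w\cdot2^{-(1-\delta)s}$.
\end{lem}

\begin{proof}
Add a clock to $Q$, so that its states are pairs $(v,t)\in[w]\times\{0,\dots,m\}$ and it starts at $(q,0)$. Give $(v,m)$ the label $v$, and give all other states the label $1$. The trace of $x$ is then $(1,\dots,1,Q^m(q;x))$, which takes at most $w$ values. Run the exact generator on this instance, using the seed followed by zeros as its coins. Lemma~\ref{lem:tail} bounds the error.
\end{proof}

\begin{proof}[Proof of $2\Rightarrow3$]
The decoder runs the algorithm of Lemma~\ref{lem:targeted} with $m=w$ and with the advice as its seed. It feeds the printed bits to $Q$ and returns the final state. The padding has no effect on the result, since that algorithm appends zeros anyway. The space used is $O(S(w))$, which is logarithmic in the advice length. On inputs that are not of the intended form, the decoder simply stops if it exceeds its logarithmic space allowance.
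\end{proof}

\begin{proof}[Proof of $3\Rightarrow1$]
Take $\delta=1/2$ and $s=2\lceil\log w\rceil+10$, so that $\epsilon\le1/8$. On an input of length $N$, a $\prBPL$ machine gives an automaton with $w=\poly(N)$ states that reaches an absorbing accept or reject state within $w$ steps. Run the decoder on every padded seed, and accept if the majority of the results are the accept state. This is correct because $2/3-1/8>1/2$. The decoder's input has length $2^{O(S(w))}$, and its symbols can be supplied on demand. So the total space is $O(S(w))=O(S(N))$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

By Theorems~\ref{thm:main} and~\ref{thm:oai}, there is a logspace exact generator with slack $\delta$. Part~2 is Lemma~\ref{lem:targeted}. Part~3 follows from the proof of $2\Rightarrow3$. No padding is needed, since the decoder uses space $O(\log w)$.

For part~1, we must keep the \emph{timing} of the output from adding entropy to the trace. Let $T$ be a polynomial bound on the running time of $\mathsf{A}$. Build an automaton that works in $T$ epochs of exactly $T$ steps each. In each epoch, it continues the simulation of $\mathsf{A}$ until $\mathsf{A}$ prints a symbol or halts, and then it idles. The last state of the epoch is labeled by the printed symbol, if there is one. All other labels are blank.

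This instance has polynomial size and can be constructed in logspace. Its trace and the output of $\mathsf{A}$ determine each other. Run the exact generator, feed its bits to the automaton, and print the nonblank labels. The output distribution is correct by (E1), and Lemma~\ref{lem:tail} gives both bounds on $R$.\qed

\section{Limits on further improvement}

We first show that the seed length in Corollary~\ref{cor:main} is optimal up to the factor $1/(1-\delta)$ and an additive constant, as long as $\log(w/\epsilon)\le w/2$.

\begin{prop}
Let $w\ge8$ and $\epsilon<1/2$. Every $\epsilon$-simulator for $\mathbf{Q}_w^w$ has seed length $s\ge\min\{w/2,\log(w/\epsilon)-5\}$.
\end{prop}

\begin{proof}
Suppose $s<w/2$. Let $d=\lfloor\log(w/4)\rfloor$ and $\ell=\max\{s+1,d\}$. Consider an automaton that dies unless its first $\ell-d$ bits are zero, and then uses the next $d$ bits to walk to an absorbing leaf of a complete binary tree. It needs at most $\ell-d+2^{d+1}\le w$ states, and $\ell\le w$.

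Each of the $2^d$ leaves has probability $2^{-\ell}$. The simulator's probabilities are multiples of $2^{-s}\ge2\cdot2^{-\ell}$, so it errs by at least $2^{-\ell}$ on every leaf. Hence $\epsilon\ge2^{d-\ell-1}$. Since $\epsilon<1/2$, we must have $\ell=s+1$, and then $\epsilon\ge w2^{-s-5}$.
\end{proof}

Next, removing the slack from (E2) would improve Savitch's theorem, even if a polynomial factor were allowed in its place.

\begin{prop}
Suppose a logspace generator satisfies Definition~\ref{def:exact} with $\poly(n)$ in place of $2^{\delta k}$. Then $\mathbf{NL}\subseteq\mathbf{DSPACE}(\log^2n/\log\log n)$.
\end{prop}

\begin{proof}
It is $\mathbf{NL}$-complete to decide, given $(Q,q,r,1^m)$, whether $Q^m(q;x)=r$ for some $x$. Run the generator on the clocked instance of Lemma~\ref{lem:targeted}, treat its coins as nondeterministic guesses, and accept if the final state is $r$. This is correct by (E1).

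There are at most $w$ traces. Runs have polynomial length, since the generator always halts and uses logarithmic space. So the machine has only polynomially many computation paths in total. Therefore $\mathbf{NL}\subseteq\mathbf{ReachFewL}$, the class defined by nondeterministic logspace machines with polynomially many paths from the start to each configuration. Finally, $\mathbf{ReachFewL}=\mathbf{ReachUL}$ \cite{GSTV}, and $\mathbf{ReachUL}\subseteq\mathbf{DSPACE}(\log^2n/\log\log n)$ \cite{AL}.
\end{proof}

The same consequence would follow if the last row of Figure~\ref{fig:compare} could be obtained by estimating probabilities to the required accuracy.

\begin{prop}\label{prop:estimate}
Fix $\eta>0$. If $\Pr[Q^m(q;U_m)=r]$ can be approximated to within $2^{-\log^{1+\eta}w}$ in logspace, given $(Q,q,r,1^m)$, then $\mathbf{NL}\subseteq\mathbf{DSPACE}(\log^2n/\log\log n)$.
\end{prop}

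\begin{proof}
We may decrease $\eta$ to a rational number below $1$. Given a digraph on $N$ vertices, where $N$ is large, put $d=\lceil\log N\rceil$ and $\ell=\lfloor\lfloor\log N\rfloor^\eta/4\rfloor$. Consider an automaton with $\Theta(N^2)$ states that repeatedly reads a $d$-bit vertex name. It moves to that vertex if there is an edge to it, and stays put otherwise.

After $d\ell$ steps from $q$, it is at $r$ with probability at least $2^{-d\ell}$ if the distance from $q$ to $r$ is at most $\ell$, and with probability zero otherwise. Since $d\ell\le\frac12\log^{1+\eta}N$, the estimator distinguishes these cases. So we can compute, in logspace, the graph of pairs at distance at most $\ell$. Composing this map $O(\log N/\log\log N)$ times decides reachability.
\end{proof}

\section{Ordinary pseudorandom generators in the uniform setting}

Following \cite{HU}, call a sequence $(Q_w,q_w)$ of $w$-state automata and start states \emph{uniform} if it can be printed from $w$ in space $O(\log w)$. Hoza and Umans converted targeted generators into advice generators for such sequences. We close by noting that Corollary~\ref{cor:main} gives ordinary pseudorandom generators for them. The enumeration of short programs in the proof comes from \cite{HU} and from Goldreich \cite{Gol}.

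\begin{prop}\label{prop:uniform}
Fix $\delta\in(0,1/2]$ and an unbounded nondecreasing integer function $\kappa(w)\le\log w$ computable in space $O(\log w)$. For every $s=s(w)$, there are maps $\mathsf{G}_w:\{0,1\}^s\to\{0,1\}^w$, computable in space $O(\kappa(w)\log w)$, with the following property. For every uniform sequence and all large $w$, the distance between $Q_w^w(q_w;\mathsf{G}_w(U_s))$ and $Q_w^w(q_w;U_w)$ is at most $4w^{\kappa(w)}2^{-(1-\delta)s}$.
\end{prop}

\begin{proof}
Simulate the first $\kappa(w)$ machines on input $w$, each with a space limit of $\kappa(w)\log w$ and a clock to detect loops. If a machine fails to print a $w$-state automaton and a start state, substitute a fixed pair. Form the product of these automata, which has $w^{\kappa(w)}$ states. Let $\mathsf{G}_w$ be the generator of Lemma~\ref{lem:targeted}, with $S(n)=\lceil\log n\rceil$ and $m=w$, targeted at this product. It depends only on $w$, and it uses space $O(\kappa(w)\log w)$.

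For large $w$, any given uniform sequence supplies one of the factors of the product. Projecting onto that factor cannot increase the distance.
\end{proof}

For example, take $\kappa(w)\approx\log\log w$ and error $2^{-\log^{1+\eta}w}$. The seed length is then $(1+o(1))\log^{1+\eta}w/(1-\delta)$, and the space is $O(\log w\log\log w)$. Obtaining such generators against \emph{all} automata remains open.

\end{document}
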